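\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calu}{\mathcal{U}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of Efficient Approximation Schemes\\
for Packing $d$-dimensional Fat Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the multiple knapsack problem for $d$-dimensional convex fat objects.
Chagas, Dell'Arriva and Miyazawa showed that the optimal profit can be attained in time $f(1/\eps)$ times a fixed polynomial if the knapsacks are enlarged by a factor of $1+\eps$.
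We give a short proof of this theorem, with item rotation and item multiplicity included and with no bound on the number of shapes.
Earlier proofs remove a class of medium items to create large gaps between the remaining sizes.
Ours needs no gaps: it rounds each item to a polycube, applies one random shift, and rounds up the solution of one mixed integer program.
From the theorem we deduce schemes for the bin packing, minimum container and strip packing problems, and a PTAS for packing hyperspheres into any number of knapsacks.
\end{abstract}

\section{Introduction}

A geometric packing problem asks us to place given objects, the items, inside containers without overlap.
One may wish to use few containers, to use small containers, or to select the most valuable items that fit.

Such questions go back at least to Kepler's work on spheres, and their algorithmic versions are NP-hard already for squares~\cite{Leung} and for circles~\cite{DFL}.
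For hypercubes, approximation schemes are known for bin packing, in the asymptotic sense~\cite{BCKS}, and for the knapsack problem~\cite{JKLS}.
These schemes exploit the fact that small hypercubes fill space almost perfectly.
Small spheres need not do so, and their arrangement matters at every scale.
Chagas, Dell'Arriva and Miyazawa~\cite{CDM} overcame this difficulty for convex fat objects.
Our purpose is to prove their main theorem in a simpler way.

\subsection{Our contribution}

The items are convex and fat, that is, their circumradius is at most a constant times their inradius.
Each item comes with a multiplicity.
Either only translations are allowed, or arbitrary rotations are allowed as well.
All numbers are given in binary, and $L$ denotes the length of the input.

\begin{problem}[Multiple Knapsack Problem, MKP]
The input consists of items with nonnegative profits, a box $B$ and an integer $m\ge1$.
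The goal is a packing of maximum profit in $m$ copies of $B$.
\end{problem}

The main result of~\cite{CDM} is an \emph{efficient resource augmentation scheme} (ERAS) for this problem; see Sections~3.4, 5.1, 6.1 and~6.2 of that paper.
We prove it in the following form.

\begin{theorem}\label{thm:main}
Fix the dimension and the fatness.
Given $\eps>0$ and an instance of the MKP, with or without rotation, one can compute a packing in $m$ copies of $(1+\eps)B$ whose profit is at least the optimum for $m$ copies of $B$.
The running time is $2^{2^{\poly(1/\eps)}}L^{O(1)}$, where the exponent of $L$ does not depend on $\eps$.
\end{theorem}

The number of knapsacks and the proportions of $B$ are unrestricted.
So is the number of different shapes, which is a constant in~\cite{CDM}.

We then derive the applications considered in~\cite{CDM}.
In three of them all items must be packed.
The \emph{bin packing problem} (BPP) minimizes the number of copies of $B$.
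The \emph{multiple minimum container problem} (MMCP) minimizes the common side of $m$ hypercubes.
The \emph{multiple strip packing problem} (MSPP) minimizes the common height of $m$ boxes with a given base.
We obtain:
\begin{enumerate}
\item an ERAS for the BPP and an efficient PTAS (EPTAS) for the MMCP;
\item for items with a lifting property, such as hyperspheres, an ERAS that enlarges only the height, and an EPTAS for the MSPP;
\item a PTAS without augmentation for the MKP of hyperspheres, for arbitrary $m$ (the proof in~\cite{CDM} is for constant $m$);
\item the knapsack schemes under additional constraints on a constant number of items.
\end{enumerate}

\subsection{Our technique}

The proof in~\cite{CDM} hands space from larger to smaller items in the form of completely empty grid cells.
Partly covered cells are lost, and the loss is affordable only if consecutive size classes are very far apart.
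Hence one must guess a class of medium items, pack it by a separate algorithm, and estimate the volume wasted around the other items.

We keep the partly covered cells.
Each cell of a dyadic grid is divided into a constant number of pixels, and we record which of these pixels are still free.
By convexity, dilating a packing gives each item a margin proportional to its own size, so each item can be rounded to a union of pixels of its own scale.
A pixel is a union of pixels of every finer scale.
The record is therefore exact, nothing is lost from one scale to the next, and consecutive scales may differ by a factor of just $2$.

Two steps remain.
A random shift ensures that almost all items, by volume, lie in a single cell of their scale, and the others fit in one spare cell.
This step belongs to the analysis only.
The algorithm then solves a mixed integer program that counts the cells of each kind, and rounds the counts up.
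This costs a constant number of cells per scale, whose sides form a geometric series.

\subsection{Other related work}

The hierarchy with gaps was used for circles by Miyazawa et al.~\cite{MPSSW}.
Chagas et al.~\cite{CDM23,CDM} added a configuration program that links consecutive levels.
We take from them the plan of keeping few variables integral and paying for the rounding of the others with small extra cells.
Treating leftovers as stock for further cuts is also the idea of Dyckhoff's model for cutting stock~\cite{Dyckhoff}.

Acharya et al.~\cite{ABGKMW} proposed a dynamic program as a simpler alternative to~\cite{CDM23}.
Their theorem concerns translations and one cubical knapsack, and it asserts polynomial time for each fixed $\eps$.
Their proof also uses gaps and medium items.
The observation that augmentation lets a convex fat object occupy grid cells of its own appears in their work.

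Randomly shifted dissections are due to Arora~\cite{Arora}.
Erlebach et al.~\cite{EJS} and Chan~\cite{Chan} used shifted hierarchies for objects in fixed positions, and their dynamic programs record which larger objects meet a cell.
Recently, Dell'Arriva et al.~\cite{DSM} gave asymptotic schemes without augmentation for bin packing of polygonal regions.
They bound the area of the items cut by a random shift, as we do, and they too separate their levels by gaps.
What we add to these ideas is the use of pixel patterns as the states of the configuration program, which makes the gaps unnecessary.

\subsection{Organization of the text}

Sections~\ref{sec:prelim} and~\ref{sec:mkp} contain the entire proof of Theorem~\ref{thm:main}.
The applications follow in Sections~\ref{sec:other} and~\ref{sec:features}, and Section~\ref{sec:final} compares the proofs.
Two lemmas that are needed only for the applications are proved in the appendix.

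\section{Preliminaries}\label{sec:prelim}

Fix $d\ge2$ and $\psi\ge1$; constants hidden by $O(\cdot)$ depend only on them.
We assume that $1/\eps$ is an integer and that $\eps\le1/4$.
Two sets \emph{overlap} if their interiors meet, and $\ball$ is the Euclidean unit ball.

\subsection{Items and Rotations}

Item $i$ has a profit $p_i$, a multiplicity $n_i$ and a compact convex shape $K_i$.
We are given a rational $r_i>0$ with
\[
 r_i\ball\subseteq K_i\subseteq\psi r_i\ball ,
\]
and we can test in polynomial time whether a rational point lies in $K_i$.
This covers the items of~\cite{CDM}, which are scaled copies of finitely many shapes described by polynomial inequalities.
Indeed, choose in each shape a rational ball of at least half the inradius, and take its center as the origin; the fatness constant grows by a factor of at most~$4$.
For a hypersphere, $r_i$ is its radius.

Convexity gives, for $K_i$ and for each of its rotations,
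\begin{equation}\label{eq:convex}
 \alpha K_i+\beta r_i\ball\subseteq(\alpha+\beta)K_i\qquad(\alpha,\beta\ge0).
\end{equation}

If rotation is forbidden, let $\calu$ contain only the identity.
Otherwise, let $\calu$ be a set of $\poly(1/\eps)$ rational rotation matrices such that every rotation is within $\eps/\psi$ of one of them in operator norm.
Such a set is obtained by writing a rotation as a product of $\binom d2$ rotations in coordinate planes and approximating each angle by a rational point of the unit circle.
By~\eqref{eq:convex}, for every allowed rotation $V$ there is $U\in\calu$ with
\begin{equation}\label{eq:rot}
 UK_i\subseteq VK_i+\eps r_i\ball\subseteq(1+\eps)VK_i .
\end{equation}

\subsection{Boxes and Cubes}

We scale the instance so that the shortest side of $B=\prod_k[0,l_k]$ is $1$.
Items with $r_i>1/2$ do not fit and are deleted, so all diameters are at most $\psi$.
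Call side $k$ \emph{long} if $l_k\ge\psi/\eps^2$.
Let $q_k=\lfloor\eps l_k/\psi\rfloor$ for the long sides and $q_k=1$ for the others.
Then $B$ is tiled by $q=\prod_kq_k$ copies of the box $B_0$ with sides $l_k/q_k\in[1,\psi/\eps^2]$.
Let $B_1$ be $B_0$ stretched by $1+\eps$ in the long directions.

\begin{lemma}\label{lem:blocks}
Items that fit together in $B$ also fit in $q$ copies of $B_1$.
\end{lemma}
\begin{proof}
Assign each item to a tile that contains the lower corner of its bounding box.
The item can leave this tile only in the positive sense of a long direction $k$, and by at most $\psi\le\eps l_k/q_k$.
\end{proof}

\begin{lemma}[Folklore]\label{lem:dyadic}
Finitely many cubes with sides in $\{\eps,\eps/2,\eps/4,\dots\}$ and total volume at most $b\eps^d$ can be packed in $b$ cubes of side $\eps$.
Moreover, each can be aligned with the grid of its own side length in its container.
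\end{lemma}
\begin{proof}
Insert the cubes from largest to smallest.
When a cube is inserted, the covered part is a union of grid cubes of its size and has volume less than $b\eps^d$.
So one of these grid cubes is empty.
\end{proof}

\subsection{Integer Programming}

The proof of Theorem~\ref{thm:main} uses two outside results.
One is that a transportation problem with integer supplies and capacities has an integral optimum, which can be found in polynomial time.
The other, also used in~\cite{CDM}, is the following.

\begin{theorem}[Lenstra~\cite{Lenstra}, Kannan~\cite{Kannan}]\label{thm:lenstra}
A mixed integer linear program with $v$ integer variables and encoding length $\ell$ can be solved in time $2^{\poly(v)}\ell^{O(1)}$.
\end{theorem}

\section{The Multiple Knapsack Problem}\label{sec:mkp}

We first show that every packing can be brought to a structured form.
We then describe structured packings by an integer program, and finally we round a relaxation of that program.

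\subsection{Structural Theorem}

Let $w$ and $W$ be the least powers of two with
\[
 w\ge 8d\psi/\eps\qquad\text{and}\qquad W\ge d\,w^{d+1}\vol(B)/\eps^d .
\]
For $j\ge0$ put $s_j=2^{1-j}\eps$ and $\rho_j=s_j/W$.
The \emph{pixels} of level $j$ are the cubes of the grid $\rho_j\Z^d$.
The \emph{cells} of level $j\ge1$ are the cubes of the grid $s_j\Z^d$.
The only cell of level $0$ is the enlarged knapsack
\[
 B^+=\prod_k\bigl[0,\ \eps\lceil\lambda l_k/\eps\rceil+2\eps\bigr],
 \qquad\text{where }\lambda=1+5\eps .
\]
A cell of level $j$ is a union of pixels of level $j$.
It is also a union of cells of level $j+1$, its \emph{subcells}.

The \emph{level} of item $i$ is the least $j\ge0$ with $d\rho_j\le\eps r_i$.
Pixels of this level have diameter at most $\eps r_i$.
For $U\in\calu$, the \emph{polycube} $P(i,U)$ is the union of the pixels of this level whose lower corner lies in $(1+\eps)UK_i$.
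By~\eqref{eq:convex},
\begin{equation}\label{eq:polycube}
 UK_i\subseteq P(i,U)\subseteq(1+2\eps)UK_i .
\end{equation}
If $j\ge1$, then $\eps r_i<2d\rho_j$, so $P(i,U)$ has diameter at most $4\psi r_i<w\rho_j$.
It therefore lies in a cube of $w^d$ pixels, which we call its \emph{bounding cube}.

\begin{definition}
A \emph{structured packing} represents each packed item by one of its polycubes, so that no two of these overlap.
A polycube of level $j$ must be translated by a vector of $\rho_j\Z^d$ and must lie in a single cell of level $j$ inside $B^+$.
\end{definition}

\begin{theorem}\label{thm:structure}
Every collection of items that fits in $B$ has a structured packing.
\end{theorem}
\begin{proof}
Regard copies as distinct items, and let item $i$ occupy $V_iK_i+t_i\subseteq B$.
Choose $a$ uniformly from $[0,\eps)^d$.
The dilated sets $\lambda V_iK_i+\lambda t_i+a$ do not overlap and lie in $\lambda B+[0,\eps]^d$.
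In particular, they do not overlap the cell of level $1$ in the upper corner of $B^+$.

For an item $i$ of level $j$, take $U_i$ as in~\eqref{eq:rot}.
Translate $P(i,U_i)$ by the vector $\lambda t_i+a$ rounded down to $\rho_j\Z^d$.
The rounding error has length at most $\eps r_i$, and by \eqref{eq:convex}--\eqref{eq:polycube},
\[
 P(i,U_i)+\eps r_i\ball\subseteq(1+3\eps)U_iK_i
 \subseteq(1+3\eps)(1+\eps)V_iK_i\subseteq\lambda V_iK_i .
\]
So each polycube lies in the corresponding dilated set, and no two overlap.

Call a polycube \emph{bad} if it lies in no single cell of its level $j$; this requires $j\ge1$.
Since $\eps$ is a multiple of $s_j=W\rho_j$, each coordinate of its translation, counted in pixels, is uniform modulo $W$.
It spans at most $w$ pixels in each direction, so it is bad with probability at most $dw/W$.
Its bounding cube has volume $w^d\rho_j^d\le w^d\vol(K_i)$.
Hence, for some $a$, the bounding cubes of the bad polycubes have total volume at most
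\[
 \frac{dw}{W}\,w^d\vol(B)\le\eps^d .
\]
Use Lemma~\ref{lem:dyadic} to move these cubes, with their polycubes, to the empty corner cell.
A cube of side $w\rho_j$ is then aligned with the grid $w\rho_j\Z^d$.
As $w$ divides $W$, it is a union of pixels within one cell of level $j$.
\end{proof}

\subsection{The Configuration Program}

Let $J=O(L)$ be the largest level of an item; we consider the levels $0,\dots,J$.
Identify all cells of one level by translation.
A \emph{region} of level $j$ is a set of pixels of level $j$ in a cell of level $j$.
Regions of different levels are regarded as different.

A \emph{configuration} $C$ of level $j$ consists of a region $R_C$ of level $j$, its \emph{free region}, and a family of disjoint nonempty subsets of $R_C$, its \emph{slots}.
Removing the slots from $R_C$ leaves a region of level $j+1$ in each subcell.
Let $f_C(R)$ be the number of subcells in which this region is $R$.
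Let $\calc_j$ be the set of configurations of level $j$.
All levels $j\ge1$ have the same number $N$ of configurations, since their cells all have $W^d$ pixels.

The variable $x_C\ge0$ counts the cells with configuration $C$.
The variable $z_{iS}\ge0$ counts the copies of item $i$ placed in slots equal to $S$.
It is present whenever $S$ is a region of the level of $i$ that is a translate of some $P(i,U)$.
\begin{subequations}\label{eq:program}
\begin{alignat}{2}
 \max\quad \sum_{i,S}p_iz_{iS}& \notag\\
 \text{s.t.}\qquad\sum_{C\in\calc_0}x_C&\le m, \label{eq:root}\\
 \sum_{C\in\calc_j:\,R_C=R}x_C&\le\sum_{C\in\calc_{j-1}}f_C(R)\,x_C
   &\qquad&\text{for each region $R$ of level $j\ge1$},\label{eq:cells}\\
 \sum_i z_{iS}&\le\sum_{C\text{ with slot }S}x_C
   &&\text{for each region $S$},\label{eq:slots}\\
 \sum_S z_{iS}&\le n_i
   &&\text{for each item $i$}.\label{eq:items}
\end{alignat}
\end{subequations}

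\begin{lemma}\label{lem:complete}
Program~\eqref{eq:program} has an integral solution whose value is the optimum of the MKP.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:structure} to each knapsack of an optimal solution.
Give each cell of level $j$ the following configuration.
Its free region consists of the pixels not covered by polycubes of levels less than $j$, and its slots are the polycubes of level $j$ that it contains.
No other polycube of level $j$ overlaps the cell.
So the region left in each subcell is exactly the free region of that subcell.
Counting cells and items gives the solution.
\end{proof}

\subsection{Efficient Resource Augmentation Scheme}

Let $t$ be the least positive integer with $Ns_t\le\eps$.
The algorithm is as follows.
\begin{enumerate}
\item Find an optimal solution $(x,z)$ of~\eqref{eq:program}, requiring integrality only of the variables $x_C$ of levels at most $t$.
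\item Set $\bar x_C=\lceil x_C\rceil$ for every $C$.
\item With $\bar x$ fixed, find an integral optimum $\bar z$ of the transportation problem \eqref{eq:slots}--\eqref{eq:items}.
\end{enumerate}
The vector $z$ is feasible in Step~3.
By Lemma~\ref{lem:complete}, the profit of $\bar z$ is thus at least the optimum.

\begin{lemma}\label{lem:sound}
The items selected by $\bar z$ can be packed in $m$ copies of $(1+9\eps)B$.
A description of the packing can be computed in time polynomial in the size of~\eqref{eq:program}.
\end{lemma}
\begin{proof}
Rounding does not affect~\eqref{eq:root}, nor the constraints~\eqref{eq:cells} of levels at most $t$.
At a level $j>t$, no right side of~\eqref{eq:cells} decreases, and the left sides increase by at most $N$ in total.

We build $\bar x_C$ \emph{filled cells} for each configuration $C$, going from level $J$ to level $0$.
Each of them is a packing contained in $R_C$.
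For every region we keep two lists: the items that $\bar z$ sends to it, and the filled cells that have it as their free region.
Each slot of $C$ takes the next $\bar x_C$ entries of its list of items, one for each copy of $C$.
Likewise, each subcell of $C$ takes the next $\bar x_C$ filled cells from the list of the region left in it.
When a list runs out, the remaining places stay empty.
The slots and these regions are non-overlapping parts of $R_C$, and each item fits its slot by~\eqref{eq:polycube}.
So we do obtain packings contained in $R_C$.

By~\eqref{eq:slots}, all selected items are taken.
By~\eqref{eq:root}, there are at most $m$ filled cells of level $0$; these are the knapsacks.
By the first paragraph, all other filled cells are taken, except for at most $N$ at each level $j>t$.
Put the exceptions in a row.
Its length is at most $N\sum_{j>t}s_j\le Ns_t\le\eps$, so it fits in a cube of side $\eps$, which we attach to one knapsack.
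The sides are now at most $\lambda l_k+4\eps\le(1+9\eps)l_k$.

The lists may be exponentially long, so we store them as runs of equal entries, and a filled cell refers to the contents of its subcells by pointers.
Two consecutive copies of $C$ are filled alike unless a run ends between them in one of the list segments that $C$ takes.
All segments taken are disjoint, so each run end causes at most one such change.
Thus the number of runs of filled cells at level $j$ is at most the number at level $j+1$, plus $|\calc_j|$, plus the number of variables $z_{iS}$ of level $j$.
The total is polynomial.
\end{proof}

This is a short description in the sense used in~\cite{CDM} for item multiplicity.
Expanding only the filled cells that contain an item yields rational positions and rotations, in polynomial time per packed item.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm on $mq$ copies of $B_1$.
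By Lemma~\ref{lem:blocks}, this does not decrease the optimum.
We obtain packings in $mq$ copies of $(1+9\eps)(1+\eps)B_0$, and these tile $m$ copies of $(1+9\eps)(1+\eps)B$.
Grouping consecutive copies keeps the number of runs polynomial.

Since $\vol(B_1)=\poly(1/\eps)$, every cell has $\poly(1/\eps)$ pixels, and every polycube is found with $\poly(1/\eps)$ membership tests.
So each level has $2^{\poly(1/\eps)}$ configurations, and $t=O(\log N)=\poly(1/\eps)$.
The program therefore has $2^{\poly(1/\eps)}$ integer variables and size $2^{\poly(1/\eps)}L^{O(1)}$.
Apply Theorem~\ref{thm:lenstra}, and replace $\eps$ by $\eps/13$.
\end{proof}

\section{Other Packing Problems}\label{sec:other}

\subsection{ERAS for the BPP and EPTAS for the MMCP}

\begin{corollary}\label{cor:min}
For convex fat items there is an EPTAS for the MMCP.
There is also an ERAS for the BPP: it packs all items in at most as many copies of $(1+\eps)B$ as the optimum uses copies of $B$.
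\end{corollary}
\begin{proof}
With unit profits, the algorithm of Theorem~\ref{thm:main} packs all items whenever they fit in the original knapsacks.
Let $n=\sum_in_i$ and $r=\max_ir_i$.
For the BPP, bisection finds $m\le n$ such that the algorithm packs everything with $m$ knapsacks but not with $m-1$.
This $m$ is at most the optimum.
For the MMCP, the optimal side lies in $[2r,2\psi rn]$.
Try the sides $2r(1+\eps)^a$ for $a=0,1,\dots$ until everything is packed.
The result is within a factor $(1+\eps)^2$ of the optimum.
\end{proof}

\subsection{Augmentation in One Dimension and EPTAS for the MSPP}

In the next two applications, some sides of the knapsack may not grow at all.
Here we separate large from small items by a single gap, in the usual manner, and use the following count.
Both the gap and the count play no part in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:count}
Let items with $r_i\ge\delta$ be packed in a box $A$ whose sides are at least $2\delta$, and let $F$ be the uncovered volume.
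Consider a grid of side $\sigma\le\delta/d$.
The grid cubes that meet the uncovered part of $A$ have total volume $F\pm O(\sigma/\delta)\vol(A)$, and so do those contained in it.
\end{lemma}

Write $B^{\eps}$ for $B$ with its height $l_d$ multiplied by $1+\eps$.
In this subsection we assume that each item alone would fit in $B$ if $B$ were tall enough.
The lifting property is described only informally in~\cite{CDM}; we use the following precise version.

\begin{definition}
A class of items has the \emph{lifting property} if, from $\delta,\eps>0$, one can compute $\eta>0$ such that the following holds for every box $B$ with shortest side $1$.
Any packing in $(1+\eta)B$ of items as above with $\delta\le r_i\le1/2$ can be turned, in polynomial time, into a packing in $B^\eps$.
\end{definition}

Removing small overlaps by raising spheres is an idea of Miyazawa et al.~\cite{MPSSW}.
The next lemma is a variant in which $\eta$ does not depend on the number of spheres.

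\begin{lemma}\label{lem:lift}
Hyperspheres have the lifting property.
\end{lemma}

\begin{theorem}\label{thm:onedim}
For items with the lifting property, there is an ERAS for the MKP that enlarges only the height, and there is an EPTAS for the MSPP.
\end{theorem}
\begin{proof}
We first find $\eta>0$, independent of $B$, with the following property.
Any packing in $(1+\eta)B$ of items, and of rigid groups of items of diameter at most $\eta$, can be turned into a packing in $B^{2\eps}$.

Let $\gamma=c\eps$ for a sufficiently small constant $c>0$, and let $T=\lceil1/\gamma\rceil$.
Put $\delta_0=\eps/(2\psi)$ and $\delta_{a+1}=\gamma^2\delta_a/(2\psi)$.
Take $\eta\le\delta_T$ small enough for the lifting property with each of $\delta_0,\dots,\delta_T$.
For some $a<T$, the ungrouped items with $\delta_{a+1}\le r_i<\delta_a$ have total volume $O(\gamma)\vol(B)$.
Enclose each of them in a cube whose side lies in $\{\eps,\eps/2,\dots\}$ and is less than $4\psi r_i$.
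These cubes also have total volume $O(\gamma)\vol(B)$.
The slab between the tops of $B^\eps$ and $B^{2\eps}$ holds cubes of side $\eps$ with total volume at least $2^{-d}\eps\vol(B)$.
So these items fit in the slab, by Lemma~\ref{lem:dyadic}.

Let $v$ be the total volume of the \emph{large} items, those with $r_i\ge\delta_a$, and let $\sigma=\gamma\delta_a$.
Each remaining item or group has diameter at most $\gamma\sigma$.
Assign it to a cube of the grid $\sigma\Z^d$ that contains one of its interior points.
Everything assigned to one cube fits in a cube of side $\sigma'=(1+2\gamma)\sigma$.
By Lemma~\ref{lem:count}, applied to the large items, the enlarged cubes that are needed have total volume at most $(1+O(\gamma))\vol(B)-v$.
Now lift the large items into $B^\eps$.
By the same lemma, they leave empty cubes of side $\sigma'$ with total volume at least $(1+\eps-O(\gamma))\vol(B)-v$.
This suffices when $c$ is small, so $\eta$ has the stated property.

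Run the proof of Theorem~\ref{thm:main} with $\eta/(13d)$, or a smaller unit fraction, in place of $\eps$.
It gives packings in $mq$ copies of $(1+\eta)B_0$, only polynomially many of which are distinct.
Each consists of polynomially many items of level $0$ and filled cells of diameter at most $\eta$.
The assumption on the items passes from $B$ to $B_0$, because the shortened sides are at least $\psi$.
Convert each distinct packing to one in $B_0^{2\eps}$, and note that $q$ copies of this box tile $B^{2\eps}$.
For the MSPP, search over the heights as in Corollary~\ref{cor:min}.
\end{proof}

\subsection{PTAS for Hyperspheres}

As in~\cite{ABGKMW,CDM}, we use the fact that large spheres cannot cover a corner.
The reduction of the small spheres to a problem with augmentation follows~\cite{ABGKMW}.
To allow arbitrary $m$, we add the linear grouping of Fernandez de la Vega and Lueker~\cite{FL}.

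We need one more standard fact~\cite{BPR}.
For a system of rational polynomial inequalities whose number, degrees and number of variables are bounded, one can in polynomial time decide solvability, find an algebraic solution, and evaluate signs of polynomials at it.
Thus the centers of the large spheres in the output may be irrational, as they may be in~\cite{ABGKMW}.

\begin{theorem}\label{thm:ptas}
There is a PTAS, without augmentation, for the MKP of hyperspheres.
\end{theorem}
\begin{proof}
In a long direction we have $q_k\ge1/\eps$, so $\lfloor q_k/(1+\eps)\rfloor\ge(1-2\eps)q_k$.
Hence $B$ holds at least $(1-2\eps)^dq$ copies of $B_1$.
By Lemma~\ref{lem:blocks}, we may solve the problem for $mq$ copies of $B_1$ and keep the most profitable ones.
So assume that $\vol(B)$ is bounded in terms of $\eps$.

Put $\delta_0=1/2$, $\sigma_a=c\eps\delta_a^{d+1}/\vol(B)$ and $\delta_{a+1}=\eps\sigma_a/2$, for a small constant $c>0$.
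Fix an optimal solution.
Guess $a<1/\eps$ such that the spheres with $\delta_{a+1}\le r_i<\delta_a$ carry at most an $\eps$ fraction of its profit, and delete all spheres in this range.
Write $\delta=\delta_a$ and $\sigma=\sigma_a$.
Call a sphere \emph{large} if $r_i\ge\delta$, and \emph{small} otherwise.
Let $\kappa$ be a constant bound on the number of large spheres in one knapsack.

\emph{Large spheres.}
Sort the large spheres of the solution by nonincreasing radius and split them into consecutive groups of $g=\lfloor\eps m\rfloor+1$, the last group possibly smaller.
Round each radius up to the largest in its group.
For $b\ge g$, the $b$th rounded sphere fits in the place of the $(b-g+1)$th original one.
The first $g-1\le\eps m$ get new knapsacks.
At most $\lceil\kappa/\eps\rceil$ radii remain, all taken from the input, and we guess them.

A \emph{pattern} is a multiset of these radii that fits in $B$.
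The number $h$ of patterns is bounded by a constant, and we compute all of them, with centers, by~\cite{BPR}.
Guess the number of knapsacks with each pattern, rounded up to a multiple of $\lfloor\eps m/h\rfloor+1$.
There are $O(h/\eps)$ choices per pattern, and we now have $m'\le(1+2\eps)m$ knapsacks.
Fill the places in these patterns with large spheres of maximum profit; this is a transportation problem.

\emph{Small spheres.}
Let $F$ be the total volume that the patterns leave uncovered.
It does not depend on the centers.
A sphere of radius $r\ge\delta$ inside $B$ misses $[0,\delta/4]^d$, since $\sqrt d\,(r-\delta/4)>r$.
Hence $F\ge m'(\delta/4)^d$.
For grids of side at most $2\sigma$, the errors in Lemma~\ref{lem:count} therefore sum to at most $\eps F$ when $c$ is small.

Group the small spheres of the solution by the cube of $\sigma\Z^d$ that contains their center.
This packs them in $M\le(1+\eps)F/\sigma^d$ cubes of side $(1+\eps)\sigma$.
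The computed centers leave $M'\ge(1-\eps)F/\sigma'^d\ge(1-O(\eps))M$ empty grid cubes of side $\sigma'=(1+\eps)^2\sigma$.
Apply Theorem~\ref{thm:main} to the small spheres and $M'$ knapsacks of side $(1+\eps)\sigma$, and put the result in the empty cubes.
This recovers a $1-O(\eps)$ fraction of the profit of the small spheres of the solution.

Finally, keep the $m$ most profitable of the $m'$ knapsacks.
Every guess yields a feasible packing, and the right guess yields a $1-O(\eps)$ fraction of the optimum.
\end{proof}

\section{Additional Features}\label{sec:features}

Rotation and multiplicity are already part of Theorem~\ref{thm:main}.
The remaining feature treated in~\cite{CDM} is a set of constraints $\sum_ia_iy_i\le b$ with $a_i,b\ge0$, where $y_i\in\{0,1\}$ indicates whether item $i$ is packed.
Conflict, multiple-choice and capacity constraints have this form.

\begin{corollary}
The knapsack schemes of Theorems~\ref{thm:main}, \ref{thm:onedim} and~\ref{thm:ptas} remain valid under such constraints, if the set $X$ of items that occur in them has constant size.
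\end{corollary}
\begin{proof}
For each $Y\subseteq X$ that satisfies the constraints, delete $X\setminus Y$ and run the scheme.
Every output is feasible, because the coefficients are nonnegative.
For one choice of $Y$, no item of an optimal solution is deleted.
\end{proof}

\section{Final Remarks}\label{sec:final}

Table~\ref{tab:compare} compares three proofs of a resource augmentation scheme for convex fat objects.
Ours does not use the structural lemmas of~\cite{MPSSW}, the analysis of shelf packings, quantifier elimination, or a bound on the support of a fractional solution, all of which enter the proof in~\cite{CDM}.
Rotation, which there needs a separate scattering argument, costs only the inclusion~\eqref{eq:rot}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
 & Chagas et al.~\cite{CDM} & Acharya et al.~\cite{ABGKMW} & Theorem~\ref{thm:main}\\\hline
Gaps and medium items & yes & yes & no\\
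Optimization & MILP, one LP per level & dynamic program & MILP, transportation\\
Time $f(1/\eps)L^{O(1)}$ & yes & not claimed & yes\\
Rotation and multiplicity & yes & not treated & yes\\
Number of shapes & constant & arbitrary & arbitrary
\end{tabular}
\caption{Ingredients and scope of the resource augmentation schemes.}
\label{tab:compare}
\end{table}

Convexity enters the proof of Theorem~\ref{thm:main} only through~\eqref{eq:convex}.
The theorem therefore also holds for fat items that are star-shaped with respect to every point of their inner ball.
As in~\cite{CDM}, the running time is doubly exponential in a power of $1/\eps$, and we have not tried to improve it.

\begin{thebibliography}{99}\small

\bibitem{ABGKMW} P.~Acharya, S.~Bhore, A.~Gupta, A.~Khan, B.~Mondal and A.~Wiese.
Approximation schemes for geometric knapsack for packing spheres and fat objects.
ICALP 2024; arXiv:2404.03981.

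\bibitem{Arora} S.~Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems.
\emph{J. ACM} 45(5), 1998.

\bibitem{BCKS} N.~Bansal, J.~R.~Correa, C.~Kenyon and M.~Sviridenko.
Bin packing in multiple dimensions: inapproximability results and approximation schemes.
\emph{Math. Oper. Res.} 31(1), 2006.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy.
On the combinatorial and algebraic complexity of quantifier elimination.
\emph{J. ACM} 43(6), 1996.

\bibitem{CDM23} V.~G.~Chagas, E.~Dell'Arriva and F.~K.~Miyazawa.
Approximation schemes under resource augmentation for knapsack and packing problems of hyperspheres and other shapes.
WAOA 2023.

\bibitem{CDM} V.~G.~Chagas, E.~Dell'Arriva and F.~K.~Miyazawa.
A framework for efficient approximation schemes on geometric packing problems of $d$-dimensional fat objects.
arXiv:2405.00246.

\bibitem{Chan} T.~M.~Chan.
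Polynomial-time approximation schemes for packing and piercing fat objects.
\emph{J. Algorithms} 46(2), 2003.

\bibitem{DSM} E.~Dell'Arriva, L.~de Oliveira Silva and F.~K.~Miyazawa.
Geometric bin packing beyond convexity: approximation schemes without augmentation.
arXiv:2611.04829, 2026.

\bibitem{DFL} E.~D.~Demaine, S.~P.~Fekete and R.~J.~Lang.
Circle packing for origami design is hard.
arXiv:1008.1224, 2010.

\bibitem{Dyckhoff} H.~Dyckhoff.
A new linear programming approach to the cutting stock problem.
\emph{Oper. Res.} 29(6), 1981.

\bibitem{EJS} T.~Erlebach, K.~Jansen and E.~Seidel.
Polynomial-time approximation schemes for geometric intersection graphs.
\emph{SIAM J. Comput.} 34(6), 2005.

\bibitem{FL} W.~Fernandez de la Vega and G.~S.~Lueker.
Bin packing can be solved within $1+\eps$ in linear time.
\emph{Combinatorica} 1(4), 1981.

\bibitem{JKLS} K.~Jansen, A.~Khan, M.~Lira and K.~V.~N.~Sreenivas.
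A PTAS for packing hypercubes into a knapsack.
ICALP 2022; arXiv:2202.11902.

\bibitem{Kannan} R.~Kannan.
Minkowski's convex body theorem and integer programming.
\emph{Math. Oper. Res.} 12(3), 1987.

\bibitem{Lenstra} H.~W.~Lenstra, Jr.
Integer programming with a fixed number of variables.
\emph{Math. Oper. Res.} 8(4), 1983.

\bibitem{Leung} J.~Y.-T.~Leung, T.~W.~Tam, C.~S.~Wong, G.~H.~Young and F.~Y.~L.~Chin.
Packing squares into a square.
\emph{J. Parallel Distrib. Comput.} 10(3), 1990.

\bibitem{MPSSW} F.~K.~Miyazawa, L.~L.~C.~Pedrosa, R.~C.~S.~Schouery, M.~Sviridenko and Y.~Wakabayashi.
Polynomial-time approximation schemes for circle and other packing problems.
\emph{Algorithmica} 76(2), 2016.

\end{thebibliography}

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
A cube that meets the uncovered part without being contained in it meets the boundary of some $K$, where $K$ is an item or $A$ itself.
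Put the origin at the center of a ball of radius $\delta$ in $K$, and let $\beta=d\sigma/\delta\le1$.
The cube has diameter at most $\beta\delta$.
By convexity, as in~\eqref{eq:convex}, it lies in $(1+\beta)K$ and misses the interior of $(1-\beta)K$.
Hence all such cubes for this $K$ have total volume $O(\beta)\vol(K)$.
Summing over $K$ gives $O(\beta)\vol(A)$.
This bounds the difference between the two volumes in the statement, and $F$ lies between them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
It suffices to reach $B^{2\eps}$.
Call two spheres \emph{neighbors} if their centers are at distance at most $3$.
By volume, each sphere has at most $\Delta=O(\delta^{-d})$ neighbors.
Let $y_i$ be the height of center $i$, and let $g_{ij}=|y_i-y_j|$.
Fix an integer $M>\Delta(2+\log_2(16/\eps))$.
Choose numbers $u_i\in\{\eps/2,\eps/4,\dots,\eps/2^M\}$ one at a time so that, for all neighbors $i$ and $j$,
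\[
 u_i\ne u_j\qquad\text{and}\qquad u_i\notin[\eps g_{ij}/2,\ 8g_{ij}] .
\]
This is possible because each neighbor excludes at most $2+\log_2(16/\eps)$ values.

Replace $y_i$ by $(1+\eps)y_i+u_i$.
For neighbors $i$ and $j$, put $g=g_{ij}$ and $u=\max(u_i,u_j)$, so that $u/2\le|u_i-u_j|\le u$.
If $u<\eps g/2$, the new difference in height is at least $(1+\eps)g-u\ge g+u$.
Otherwise $u>8g$, and it is at least $u/2-2g\ge g+u/8$.
In both cases its square grows by at least $\tau=(\eps2^{-M-3})^2$.

Let $\eta=\tau/(30d)$.
For each $k<d$, divide coordinate $k$ of every center by $1+\eta$, and then move it by at most $\eta$ into $[r_i,l_k-r_i]$.
For two neighbors, the difference in this coordinate is at most $3$ and changes by at most $5\eta$.
Its square thus decreases by at most $30\eta$.
Altogether, the distance between neighbors does not decrease.
Any other two centers remain at distance at least $3/(1+\eta)-2d\eta-\eps\ge1$, so no spheres overlap.
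Finally, no sphere was lowered, and the top of each is at height at most $(1+\eps)(1+\eta)l_d+\eps/2\le(1+2\eps)l_d$.
\end{proof}

\end{document}
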